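# The File Complexity of the Storage-Communication Tradeoff for Distributed Computing with Straggling Nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yan, Wigger, Yang and Tang determined the optimal communication load of a MapReduce system with $K$ nodes, $Q$ of them active, at storage load $r$. Their scheme uses $\binom Kr$ files. We study how many files are necessary. First, among all schemes that attain the optimal load, the minimum is exactly $\binom{K-1}{r-1}$, unless $r=K-Q+1\ge Q$. In that boundary case we prove a lower bound that is tight for infinitely many $K$. Second, for every $K$ and $r$, we construct placement delivery arrays (PDAs) whose load is within a factor $1+\epsilon$ of the optimum and whose file complexity is at most $\exp\big(\epsilon^{-1}(\ln K)^{4+o(1)}\big)$. For fixed $\epsilon$ and $r/K$, it is $K^{O(\ln\ln K)}$. Third, for one-shot schemes, we show that the factor $\epsilon^{-1}$ in the exponent is optimal up to polylogarithmic factors, and that no polynomial bound holds uniformly in $r$. For fixed $\epsilon$ and $r/K$, we show that polynomial-size PDAs exist if and only if an open problem on Ruzsa–Szemerédi graphs has a positive answer.

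**Index Terms.** Distributed computing, straggler, MapReduce, file complexity, placement delivery array, Ruzsa–Szemerédi graph.

## I. Introduction

In a MapReduce system, storing each file at several nodes creates multicast opportunities in the shuffle phase. Li *et al.* [2] found the optimal tradeoff between storage and communication. Yan *et al.* [1] extended it to systems in which only a random set of $Q$ out of $K$ nodes finishes the map phase.

The optimal scheme of [1] is derived from the Maddah-Ali–Niesen (MAN) caching scheme [3] and needs $\binom Kr$ files. Apart from degenerate cases, [1] shows that this number is minimal among schemes obtained from PDAs [4]. It also gives near-optimal schemes when $r$ or $K-r$ divides $K$. For fixed $r/K$, these still need exponentially many files.

Two lines of later work address this limitation. The first keeps the optimal load. For device-to-device caching, which corresponds to $Q=K$, Zhang, Caire and Ji [5] showed that some of the $\binom Kr$ storage patterns can be omitted. For shared-link caching with symmetric uncoded placement and at least as many files as users, none can be omitted [6]. We are not aware of a lower bound valid for arbitrary MapReduce schemes.

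The second line accepts a larger load. It includes constructions from combinatorial designs [7], [8], hypergraphs [9], and dense Ruzsa–Szemerédi (RS) graphs [10]; see [11] for a recent overview and [12] for lower bounds. A scheme of [9] is near-optimal with polynomial size in a regime where $r/K\to1$ [6]. The RS graphs of Fischer *et al.* [13] and of Goel, Kapralov and Khanna [14] implicitly give near-optimal PDAs of size $K^{O(\ln\ln K)}$ for $r/K\approx1/2$ and fixed $\epsilon$. The exponent obtained in this way grows like $\epsilon^{-2}$. These graphs are the starting point of our construction.

Our contributions are the following.

1. We characterize the storage designs that attain the tradeoff of [1] under arbitrary coding, and deduce the minimum number of files.
2. We give an amplification procedure that turns an inefficient PDA into a near-optimal one. It yields quasi-polynomial file complexity for every storage load, with exponent nearly linear in $1/\epsilon$.
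3. We prove a converse for one-shot schemes. When $r/K$ is bounded away from $1$, it matches the construction up to a polylogarithmic factor in the exponent.
4. We show that reducing $K^{O(\ln\ln K)}$ to a polynomial with PDAs is equivalent to the corresponding open problem for RS graphs [15]. We do not settle that problem.

Sections II and III contain the model and the preliminaries. Section IV states the results, Sections V–VIII prove them, and Section IX concludes.

*Notations:* We write $[n]=\{1,\dots,n\}$, $[k:n]=\{k,\dots,n\}$ and $(x)_j=x(x-1)\cdots(x-j+1)$. Constants in $O(\cdot)$ are absolute unless parameters are declared fixed.

## II. System Model

We use the $(K,Q)$ straggling system of [1]. There are $N$ files and $D$ output functions. Output $d$ is computed from the intermediate values (IVAs) $v_{d,1},\dots,v_{d,N}\in\mathbb F_2^V$, where $v_{d,n}$ is obtained from file $n$.

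1. **Map Phase:** File $n$ is stored at a set $\mathcal H_n\subseteq[K]$ of at least $K-Q+1$ nodes, called its *holders*. Each node computes all IVAs of its files. The active set $\mathbf Q$ is a uniformly random $Q$-subset of $[K]$. The output functions are then divided equally among the active nodes.
2. **Shuffle Phase:** Each active node $k$ multicasts a function $X_k$ of its IVAs.
3. **Reduce Phase:** Each active node recovers all IVAs of its output functions. Recovery must succeed for all values of the IVAs.

The *storage load* is $\frac1N\sum_n|\mathcal H_n|$, and the *communication load* is $\mathbf E\big[\sum_{k\in\mathbf Q}|X_k|\big]/(NDV)$. The number $N$ is the *file complexity*.

For $b\in[K]$, mark $b-1$ of $K-1$ items, and let $\xi_b$ be the number of marked items in a uniformly random $(Q-1)$-subset. Put
$$u(b)=\mathbf E\big[1/\max\{1,\xi_b\}\big].\tag{1}$$
By [1, Theorem 2], the optimal load at integer storage load $r\in[K-Q+1:K-1]$ is
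$$L^*(r)=\Big(1-\frac rK\Big)u(r+1),\tag{2}$$
and $L^*(K)=0$. This sequence is strictly convex and strictly decreasing [1, Lemma 1]. Throughout, $r$ is an integer in $[K-Q+1:K-1]$ and $m=K-r$.

**Definition 1.** $N^*(K,Q,r)$ is the least $N$ such that, for every $\delta>0$, some scheme with $N$ files has storage load at most $r+\delta$ and communication load at most $L^*(r)+\delta$. The parameters $D$ and $V$ are unrestricted.

**Definition 2.** A scheme is *$\epsilon$-optimal* if its storage load is at most $r$ and its communication load is at most $(1+\epsilon)L^*(r)$.

**Definition 3.** A scheme is *one-shot* if every transmitted bit is an XOR of IVA bits, and every IVA bit that a node needs but has not computed is recovered from a single transmitted bit by cancelling locally computed terms.

## III. Placement Delivery Arrays for Straggling Systems

### A. Definitions

A *PDA* [4] is an $F\times K$ array of stars and $S$ ordinary symbols with the following property. If distinct entries $(i,k)$ and $(i',k')$ carry the same ordinary symbol, then $(i,k')$ and $(i',k)$ are stars. It is a *Comp-PDA* if every row contains a star.

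Suppose every row has at least $K-Q+1$ stars. By [1, Theorem 1], the array gives a one-shot scheme with $F$ files. Its storage load is the average number of stars per row, and its communication load is
$$\frac1{FK}\sum_{s=1}^S b_s\,u(b_s),\tag{3}$$
where $b_s$ is the number of occurrences of symbol $s$.

An *$r$-PDA* has exactly $r$ stars in each row. Its *excess* is $S/S_0-1$, where $S_0=F(K-r)/(r+1)$. The MAN-PDA is an $r$-PDA with $\binom Kr$ rows and excess $0$. The next lemma is proved in Appendix A.

**Lemma 1.** *An $r$-PDA with excess at most $\epsilon$ is $3\epsilon$-optimal for every $Q\in[K-r+1:K]$.*

**Definition 4.** A *$(t,c)$-RS graph of order $v$* is a bipartite graph with $v$ vertices on each side, whose edges are partitioned into $t$ induced matchings of at least $cv$ edges each.

Join each row of a PDA to the symbols it contains. Each column then defines an induced matching. This is the connection used in [9], [10].

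### B. Attaining the Tradeoff with Fewer Files: A Toy Example

Let $K=4$, $Q=D=3$ and $r=2$. The MAN-PDA attains $L^*(2)=5/12$ with six files. Take instead three files, and store file $i$ at nodes $i$ and $4$.

If the active set is $\{1,2,4\}$, with outputs $1$ and $2$ assigned to nodes $1$ and $2$, then node $4$ sends $v_{1,2}\oplus v_{2,1}$, $v_{1,3}$ and $v_{2,3}$. The other two active sets containing node $4$ are symmetric. If node $4$ straggles, six IVAs are sent uncoded. The load is $(3\cdot3+6)/(4\cdot9)=5/12$.

## IV. Main Results

### A. File Complexity on the Fundamental Tradeoff

**Theorem 1.** *Let $r\in[K-Q+1:K-1]$.*

*(a) If $r\ge K-Q+2$ or $r\le Q-1$, then*
$$N^*(K,Q,r)=\binom{K-1}{r-1}.$$

*(b) In the remaining case $r=K-Q+1\ge Q$, we have $N^*=1$ if $Q=2$. If $Q\ge3$, then*
$$\frac2r\binom{K-1}{r-1}\le N^*(K,Q,r)\le\binom{K-1}{r-1}.$$
*For each $Q\ge3$, the lower bound is attained for infinitely many $K$.*

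Theorem 1 lowers the file complexity in [1, Theorem 2] by the factor $r/K$. It also shows that, for fixed $r/K$, exponentially many files are needed by every optimal scheme, linear or not.

**Remark 1.** The scheme with $\binom{K-1}{r-1}$ files lets one node store everything, which the model permits because only total storage is counted. Its shuffle is not the one prescribed by a PDA, so there is no conflict with [1, Theorem 3].

### B. File Complexity near the Fundamental Tradeoff

**Theorem 2.** *Let $1\le r<K$ and $0<\epsilon\le1$. Put $\lambda=\ln\frac{3K}{\epsilon r}$ and $\nu=\ln(3\lambda r)$. There is an $r$-PDA that is $\epsilon$-optimal for all $Q\in[K-r+1:K]$ simultaneously and satisfies*
$$\ln F=O\Big(\frac1\epsilon\ln\frac3\epsilon\cdot\lambda^2\ln^4(3\lambda)\cdot\nu\ln(3\nu)\Big).\tag{4}$$

**Theorem 3.** *Let $0<\epsilon\le1/8$, $s=\ln(K/r)$ and $\rho=rQ/K$. Every $\epsilon$-optimal one-shot scheme satisfies*
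$$\ln N\ge\frac{s}{480}\min\Big\{\rho,\ s\rho,\ \frac s\epsilon\Big\}-\frac s2.\tag{5}$$

Let $N_\epsilon$ be the least file complexity of an $\epsilon$-optimal one-shot scheme.

**Corollary 1.** *Fix $\delta\in(0,1)$, and let $K$ be large.*

*(a) For fixed $\epsilon$ and $r\ge\delta K$, we have $N_\epsilon\le K^{O(\ln\ln K)}$.*

*(b) For fixed $\epsilon\le1/8$ and $\ln K\le r\le K^{1-\delta}$,*
$$\Omega(\ln^2K)\le\ln N_\epsilon\le O\big(\ln^2K\cdot\ln r\cdot(\ln\ln K)^5\big).$$

*(c) If $r\le(1-\delta)K$ and $M=\min\{r,1/\epsilon\}$ exceeds a constant depending on $\delta$, then*
$$\Omega(M)\le\ln N_\epsilon\le M(\ln K)^{4+o(1)}.$$

*Proof:* The upper bounds follow from (4), except in (c) with $r<1/\epsilon$, where the MAN-PDA gives $\ln F\le r\ln(eK/r)$. The lower bounds follow from (5) and $Q>K-r$. In (b) we have $\rho\ge r/2$ and $s\ge\delta\ln K$. In (c) we have $\rho\ge\delta r$ and $s\ge\delta$. ∎

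**Remark 2.** Stacking the $K$ cyclic shifts of a PDA, with disjoint symbol sets, multiplies $F$ by $K$, preserves the excess, and gives every column the same number of stars. Hence Theorem 2 also holds with balanced storage. Its proof bounds the excess, so it also yields coded caching schemes within a factor $1+\epsilon$ of the MAN rate.

### C. Polynomial File Complexity

Corollary 1(b) rules out a polynomial bound for one-shot schemes that is uniform in $r$. For fixed $r/K$ we have the following equivalence.

**Theorem 4.** *The following statements are equivalent.*

1. *For some $c>0$ and all large $t$, there is a $(t,c)$-RS graph of order $t^{O(1)}$.*
2. *For all fixed $\mu\in(0,1)$ and $\epsilon>0$, and all large $K$, some Comp-PDA with $K^{O(1)}$ rows is $\epsilon$-optimal at $r=\lfloor\mu K\rfloor$ for every $Q\ge K-r+1$.*
3. *For some fixed $\mu\in(0,1)$ and $\epsilon>0$, and all large $K$, some Comp-PDA with $K^{O(1)}$ rows is $\epsilon$-optimal at $r=\lfloor\mu K\rfloor$ for $Q=K$.*

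To our knowledge, the smallest order known in statement 1 is $t^{O(\ln\ln t)}$ [13]–[15].

## V. File Complexity on the Tradeoff (Proof of Theorem 1)

### A. Storage Designs That Meet the Converse

Fix a storage design and an active set $\mathcal Q$, and measure lengths in units of $DV/Q$ bits. For $\mathcal T\subseteq\mathcal Q$ with $|\mathcal T|\ge2$ and $k\in\mathcal T$, define
$$a_{k,\mathcal T}=\big|\{n:\mathcal H_n\cap\mathcal Q=\mathcal T\setminus\{k\}\}\big|,\qquad W_{\mathcal T}=\frac{1}{|\mathcal T|-1}\sum_{k\in\mathcal T}a_{k,\mathcal T}.$$
Put $w_{k,\mathcal T}=W_{\mathcal T}-a_{k,\mathcal T}$, so that $\sum_{k\in\mathcal T}w_{k,\mathcal T}=W_{\mathcal T}$.

The inequality in the next lemma is [2, Lemma 1]. We determine its case of equality. For three nodes, the condition is the triangle inequality that appears in [16].

**Lemma 2.** *Every shuffle has length at least $\sum_{\mathcal T}W_{\mathcal T}$. This value is the infimum of the achievable lengths if and only if*
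$$a_{k,\mathcal T}\le W_{\mathcal T}\quad\text{for all }k\in\mathcal T\subseteq\mathcal Q,\ |\mathcal T|\ge2.\tag{6}$$

*Proof:* Let $V_{k,\mathcal T}$ be the IVAs that node $k$ needs from the files counted by $a_{k,\mathcal T}$. Let $V_{\mathcal T}=(V_{k,\mathcal T})_{k\in\mathcal T}$.

Assume (6). Since $a_{k,\mathcal T}=\sum_{j\in\mathcal T\setminus\{k\}}w_{j,\mathcal T}$, for suitable $V$ we can split $V_{k,\mathcal T}$ into pieces of lengths $w_{j,\mathcal T}$, one for each $j\in\mathcal T\setminus\{k\}$. Node $j$ sends the XOR of its pieces. All nodes of $\mathcal T$ can decode, and the total length is $W_{\mathcal T}$.

For the other claims, let the $V_{\mathcal T}$ be independent and uniform, and set all remaining IVAs to zero. Write $X=(X_k)_{k\in\mathcal Q}$. For a family $\mathbf F$ of subsets of $\mathcal Q$ of size at least two, let $Y_{\mathbf F}=(V_{\mathcal T})_{\mathcal T\notin\mathbf F}$ and define
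$$f(\mathbf F)=H(X|Y_{\mathbf F}),\qquad f_k(\mathbf F)=H(X_k|Y_{\mathbf F}),$$
$$e(\mathbf F)=f(\mathbf F)-\sum_{\mathcal T\in\mathbf F}W_{\mathcal T},\qquad w_k(\mathbf F)=\sum_{\mathcal T\in\mathbf F:\,k\in\mathcal T}w_{k,\mathcal T}.$$
Let $\mathbf F_{-k}$ consist of the members of $\mathbf F$ that avoid $k$.

The IVAs $C_k$ computed by node $k$ determine $X_k$. Together with $X$, they also determine every $V_{k,\mathcal T}$. Therefore
$$f(\mathbf F)\ge f_k(\mathbf F)+H(X|C_k,Y_{\mathbf F})=f_k(\mathbf F)+\sum_{\mathcal T\in\mathbf F:\,k\in\mathcal T}a_{k,\mathcal T}+f(\mathbf F_{-k}).$$
Equivalently,
$$f_k(\mathbf F)\le w_k(\mathbf F)+e(\mathbf F)-e(\mathbf F_{-k}).\tag{7}$$
Let $\mathcal R$ be the union of the members of $\mathbf F$. For $k\notin\mathcal R$ we have $f_k(\mathbf F)=0$, so $f(\mathbf F)\le\sum_{k\in\mathcal R}f_k(\mathbf F)$. Summing (7) over $k\in\mathcal R$ gives
$$(|\mathcal R|-1)\,e(\mathbf F)\ge\sum_{k\in\mathcal R}e(\mathbf F_{-k}).\tag{8}$$
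Since $e(\emptyset)=0$, induction yields $e\ge0$. This proves the lower bound.

Now suppose that the bound is the infimum. Take schemes approaching it, and pass to a subsequence along which all these normalized entropies converge. All inequalities used here are linear, so they persist in the limit.

Let $\mathbf F^{\mathcal R}$ be the family of all subsets of $\mathcal R$ of size at least two. In the limit $e(\mathbf F^{\mathcal Q})=0$. Repeated use of (8) gives $e(\mathbf F^{\mathcal R})=0$ for every $\mathcal R\subseteq\mathcal Q$.

The function $f(\mathbf F)=H(X,Y_{\mathbf F})-H(Y_{\mathbf F})$ is submodular, because the $V_{\mathcal T}$ are independent. Hence $e$ is nonnegative and submodular, and its zeros are closed under unions. In particular, $e$ vanishes on
$$\mathbf F^{\mathcal T}\setminus\{\mathcal T\}=\bigcup_{k\in\mathcal T}\mathbf F^{\mathcal T\setminus\{k\}}.$$

Whenever $e(\mathbf F)=0$, inequality (7) gives $f_k(\mathbf F)\le w_k(\mathbf F)$, while $\sum_kf_k(\mathbf F)\ge f(\mathbf F)=\sum_kw_k(\mathbf F)$. Thus $f_k(\mathbf F)=w_k(\mathbf F)$ for all $k$. Since conditioning reduces entropy,
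$$w_{k,\mathcal T}=f_k(\mathbf F^{\mathcal T})-f_k(\mathbf F^{\mathcal T}\setminus\{\mathcal T\})\ge0.\qquad∎$$

A file with $l$ active holders contributes $(Q-l)/l$ to $\sum_{\mathcal T}W_{\mathcal T}$. Averaging over active sets bounds the load from below by $\frac1N\sum_nL^*(|\mathcal H_n|)$. For fixed $N$ there are finitely many storage designs, and $L^*$ is strictly convex and decreasing. We conclude:

*$N^*$ is the least number of files in a design in which every file has exactly $r$ holders and (6) holds for every active set.*

### B. Achievability

Take one file for each $r$-set that contains node $K$. Fix $\mathcal Q$ and $\mathcal T$. If $K\notin\mathcal T$, all $a_{k,\mathcal T}$ are equal by symmetry. If $K\in\mathcal T$, then $a_{K,\mathcal T}=0$ and the others are equal. In both cases (6) holds, so $N^*\le\binom{K-1}{r-1}$.

For $Q=2$, condition (6) is automatic, so $N^*=1$, as already noted in [1].

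### C. Converse

Call a nonempty family $\mathbf M$ of $m$-subsets of a $K$-set *paving* if the following holds: whenever an $(m-1)$-set $\mathcal B$ lies in a member, at most one $k\notin\mathcal B$ has $\mathcal B\cup\{k\}\notin\mathbf M$. The name comes from paving matroids, whose numbers of bases are studied in [17]. We need only an elementary bound.

**Lemma 3.** *A paving family has at least $\binom{K-1}{m}$ members.*

*Proof:* The claim is trivial if $m=0$ or $K\le m+1$. Otherwise $\mathbf M$ has at least two members, so some point $v$ lies in one member and not in another. The members avoiding $v$ form a paving family on $K-1$ points. So do the members containing $v$, after $v$ is removed. By induction,
$$|\mathbf M|\ge\binom{K-2}{m}+\binom{K-2}{m-1}=\binom{K-1}{m}.\qquad∎$$

Consider an optimal design, and call $[K]\setminus\mathcal H_n$ the *missing set* of file $n$. Theorem 1(a) is trivial for $r=1$, so let $r\ge2$. We show that the missing sets form a paving family.

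Fix an $(m-1)$-set $\mathcal B$, and let $c_k$ be the number of files with missing set $\mathcal B\cup\{k\}$. Suppose that $c_i=c_j=0$ for distinct $i,j\notin\mathcal B$, while $c_k=\max_lc_l>0$. Choose $\mathcal T\supseteq\{i,j,k\}$ disjoint from $\mathcal B$, and an active set, as follows.

- If $r\ge K-Q+2$, take $|\mathcal T|=Q-m+1\ge3$ and $\mathcal Q=\mathcal B\cup\mathcal T$.
- If $r\le Q-1$, take $\mathcal T=[K]\setminus\mathcal B$, which has $r+1$ elements, and any $\mathcal Q\supseteq\mathcal T$.

In both cases $a_{l,\mathcal T}=c_l$ for every $l\in\mathcal T$. Hence
$$W_{\mathcal T}\le\frac{|\mathcal T|-2}{|\mathcal T|-1}\,c_k<a_{k,\mathcal T},$$
contradicting (6). Lemma 3 now gives $N\ge\binom{K-1}{m}=\binom{K-1}{r-1}$, which proves (a). The rest of (b) is proved in Appendix B.

## VI. Near-Optimal Comp-PDAs (Proof of Theorem 2)

We first extract from an RS graph a *seed*, which serves small groups of nodes inefficiently. We then form a large multicast set as a union of many independent groups. To serve node $k$, only the few groups containing $k$ are altered, so the inefficiency of the seed is paid on a small part of the union. The idea of replacing a random set that contains a target by a set that hides the target is borrowed from offline/online private information retrieval [18].

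### A. From Weighted Schemes to PDAs

**Lemma 4.** *Let $0<\epsilon\le1/2$. Let $\mathcal C_1,\dots,\mathcal C_\Lambda$ be $r$-subsets of $[K]$ with weights $p_i\ge0$ of total $p>0$. Let the sets $\mathcal B\subseteq[K]$ have weights $\omega(\mathcal B)\ge0$ of total $\omega\le(1+\epsilon)\,p\,\frac{K-r}{r+1}$. Suppose there are numbers $\phi_k(i,\mathcal B)\ge0$, nonzero only if $\mathcal B\setminus\mathcal C_i=\{k\}$, such that*
$$\sum_{\mathcal B}\phi_k(i,\mathcal B)\ge p_i\quad(k\notin\mathcal C_i),\qquad\sum_i\phi_k(i,\mathcal B)\le\omega(\mathcal B).$$
*Then there is an $r$-PDA with at most $\lceil\Lambda K^2/\epsilon\rceil$ rows and excess at most $6\epsilon$.*

*Proof:* Normalize $p=1$. A *demand* is a pair $(i,k)$ with $k\notin\mathcal C_i$. A *clique* is a set of demands in which any two distinct members $(i,k)$ and $(i',k')$ satisfy $k\in\mathcal C_{i'}$ and $k'\in\mathcal C_i$.

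For each $\mathcal B$ of positive weight, let every $k\in\mathcal B$ independently choose $(i,k)$ with probability $\phi_k(i,\mathcal B)/\omega(\mathcal B)$, and choose nothing with the remaining probability. The chosen demands form a clique. This gives weights on cliques, of total at most $\omega$, that cover each demand $(i,k)$ with weight at least $p_i$. The covering linear program has at most $\Lambda K$ constraints. Hence there is such a cover that uses at most $\Lambda K$ cliques.

Put $M=\lceil\Lambda K^2/\epsilon\rceil$. Take $\lfloor Mp_i\rfloor$ rows with star set $\mathcal C_i$, and $\lceil My\rceil$ symbols for a clique of weight $y$. For each demand $(i,k)$ of its clique, write the symbol into one still empty entry of column $k$ in a row of type $i$, if one remains. All entries get filled. After unused symbols are dropped, the result is an $r$-PDA with
$$F\ge(1-\epsilon)M,\qquad S\le M(\omega+\epsilon/K).$$
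Since $\frac{K-r}{r+1}\ge\frac1K$, the excess is at most $\frac{1+2\epsilon}{1-\epsilon}-1\le6\epsilon$. ∎

### B. Seeds

**Definition 5.** An *$(n,\gamma)$-seed* consists of two random subsets $G,Z\subseteq[K]$, each with at most $n$ elements, such that for every $k$:

- $\Pr\{k\in G\}=\gamma>0$, and $\Pr\{k\in Z\}=\delta$ does not depend on $k$;
- the law of $G$ given $k\in G$ can be coupled with the law of $Z$ given $k\notin Z$ so that $G\setminus\{k\}\subseteq Z$.

Its *size* is the larger of the numbers of values taken by $G$ and by $Z$. Note that $\gamma,\delta\le n/K$.

**Lemma 5.** *Suppose a $(t,c)$-RS graph of order $v$ exists. Let $a\ge1$ be an integer, $\theta=1-c+1/t$ and $n=\lfloor6K\theta^a\rfloor+1$. If $n\le K/2$ and $t\ge aK^2\theta^{a-1}2^{-a}$, then there is an $(n,\gamma)$-seed with $\gamma\ge2^{-a-4}$ and size at most $4K(2v)^a$.*

*Proof:* Let $\mathcal X$ be one side of the graph, and let $M_1,\dots,M_t$ be the matchings. Choose independent uniform values $\pi_i(k)\in[t]$ for $i\in[a]$ and $k\in[K]$.

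Form an array with rows $x\in\mathcal X^a$. For the entry $(x,k)$, let $I$ be the set of $i$ such that $M_{\pi_i(k)}$ covers $x_i$. If $I=\emptyset$, put a star. Otherwise put the symbol $(I,z)$, where $z_i$ is the partner of $x_i$ in $M_{\pi_i(k)}$ for $i\in I$, and $z_i=x_i$ for $i\notin I$.

Call an ordinary entry $(x,k)$ *bad* if some $k'\ne k$ satisfies both of the following:

- $\pi_i(k')=\pi_i(k)$ for at least one $i$;
- $M_{\pi_i(k')}$ does not cover $x_i$ whenever $\pi_i(k')\ne\pi_i(k)$.

Give every bad entry a private symbol instead.

We check the PDA property. Suppose two distinct entries $(x,k)$ and $(x',k')$, neither bad, carry $(I,z)$. Then $k\ne k'$, because $k$ and $(I,z)$ determine the row. If $\pi_i(k')\ne\pi_i(k)$, then $M_{\pi_i(k')}$ does not cover $x_i$. For $i\notin I$ this holds because $x_i=x_i'$. For $i\in I$ it holds because that matching is induced and covers $z_i$. As $(x,k)$ is not bad, $\pi_i(k')\ne\pi_i(k)$ for all $i$. Hence $(x,k')$ is a star, and by symmetry so is $(x',k)$.

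For a uniformly random row and random $\pi$, the expected number of stars is at most $K\theta^a$. The expected number of bad entries is at most $K^2(a/t)\theta^{a-1}\le2^a$. Fix $\pi$ for which both row averages are at most three times these bounds. Delete the rows with more than $6K\theta^a$ stars.

At least $v^a/2$ rows remain, each with at most $n-1$ stars. Thus every symbol occurs at most $n$ times. There are at most $4(2v)^a$ symbols.

Apply a uniformly random cyclic shift to the columns. Let $G$ be the set of columns containing a uniformly random symbol, and let $Z$ be the star set of a uniformly random row. Conditioning on $k\in G$ or on $k\notin Z$ amounts, in both cases, to choosing uniformly a pair consisting of a shift and an ordinary entry in the shifted column $k$. Using the same pair for both sets gives the coupling. Finally, $\gamma K$ is the average number of occurrences of a symbol, so
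$$\gamma K\ge\frac{(v^a/2)(K/2)}{4(2v)^a}=2^{-a-4}K.\qquad∎$$

### C. Amplification

**Lemma 6.** *Let $1\le r<K$, $0<\epsilon\le1/100$ and $h=\lceil\log_2(1/\epsilon)\rceil+49$. Suppose there is an $(n,\gamma)$-seed of size $\Sigma$ with $hn\le\epsilon r$. Then there is an $r$-PDA with excess $O(\epsilon)$ and*
$$\ln F=O\Big(\frac r{\gamma K}\ln\Sigma+\ln K\Big).$$

*Proof:* Put
$$g=\begin{cases}r-(h+1)n,&r\le K/2,\\ \max\{m,hn\},&r>K/2,\end{cases}\qquad T=\Big\lceil\frac{7g}{\gamma K}\Big\rceil.$$
Then $hn\le g\le\min\{r,K/2\}$ and $h\le T\le8g/(\gamma K)$.

*1) A stopped union.* Let $G_1,G_2,\dots$ be independent copies of $G$, called *groups*, and let $U_i=G_1\cup\dots\cup G_i$. Let $\tau$ be the first $i$ with $|U_i|\ge g$ or $i=T$. Put $A=U_\tau$, so that $|A|<g+n$.

While $|U_i|<g$, the increment $Y=|U_{i+1}|-|U_i|$ lies in $[0,n]$ and has conditional mean at least $\gamma K/2$. By convexity, the conditional mean of $e^{-Y/n}$ is at most $e^{-0.3\gamma K/n}$. Therefore
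$$\Pr\{|A|<g\}\le e^{g/n-0.3\gamma KT/n}\le e^{-h}\le\epsilon,\tag{9}$$
and $\mathbf E|A|\ge(1-\epsilon)g$.

*2) Weighted envelopes.* Consider tuples $y=(G_1,\dots,G_\tau;Z_1,\dots,Z_J)$, where the first part is a stopped sequence, $J\ge1$, and each $Z_i$ is a value of $Z$. Let $P$ denote the probability of a value, and put $\beta=\gamma/(1-\delta)\le2\gamma$. Define
$$E(y)=U_\tau\cup Z_1\cup\dots\cup Z_J,\qquad w(y)=\binom{\tau+J-1}{J}\beta^J\prod_{i\le\tau}P(G_i)\prod_{i\le J}P(Z_i).$$
Call $y$ *regular* if $|U_\tau|\ge g$ and $J\le h$. A regular tuple satisfies $g\le|E(y)|\le g+(h+1)n$.

Since $\beta\le1/h$ and $\gamma T\le8g/K$,
$$\sum_{J\ge1}2^J\binom{\tau+J-1}{J}\beta^J=(1-2\beta)^{-\tau}-1\le e^{64g/K}-1\le2e^{32}\frac gK.$$
Together with (9), this bounds the total weight of the irregular tuples by
$$(2^{-h}+e^{-h})\,2e^{32}\frac gK\le\frac{\epsilon g}K.\tag{10}$$

*3) An exact coupling.* Fix $k$. Let $G_1',G_2',\dots$ be the successive groups that avoid $k$, and let $\tau'$ be the stopping time computed from this subsequence. Let $J$ be the number of groups containing $k$ that precede $G'_{\tau'}$. Given the subsequence,
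$$\Pr\{J=j\}=\binom{\tau'+j-1}{j}\gamma^j(1-\gamma)^{\tau'}.$$
Couple each of these $J$ groups, independently, to a set $Z_i$ as in Definition 5. Put $y=(G_1',\dots,G'_{\tau'};Z_1,\dots,Z_J)$.

The original sequence stops no later than at $G'_{\tau'}$. If $J=0$, then $k\notin A$. If $J\ge1$, the sequence has not stopped before the first group containing $k$, so $k\in A$. In this case $A\setminus E(y)=\{k\}$.

The groups $G_i'$ have law $P(\cdot)/(1-\gamma)$ on sets avoiding $k$. The sets $Z_i$ have law $P(\cdot)/(1-\delta)$ on sets avoiding $k$. Hence each tuple $y$ with $k\notin E(y)$ occurs with probability exactly $w(y)$.

Let $\psi_k(A,y)$ be the joint probability on the event $J\ge1$. It is supported on pairs with $A\setminus E(y)=\{k\}$, and
$$\sum_y\psi_k(A,y)=P(A)\quad(k\in A),\qquad\sum_A\psi_k(A,y)=w(y)\quad(k\notin E(y)).\tag{11}$$
Summing over $k$ gives
$$\sum_yw(y)\big(K-|E(y)|\big)=\mathbf E|A|.\tag{12}$$

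*4) The case $r\le K/2$.* For each regular $y$, enlarge $E(y)$ to an $r$-set $\mathcal C_y$ and give it weight $w(y)$. Give each value of $A$ the weight $\omega(A)=P(A)$, so that $\omega=1$. For $k\notin\mathcal C_y$ put $\phi_k(y,A)=\psi_k(A,y)$. By (11), these numbers satisfy the two conditions on $\phi_k$ in Lemma 4.

By (10) and (12), $p(K-g)\ge(1-2\epsilon)g$. Moreover $g\ge(1-2\epsilon)r$, $K-g\le(1+2\epsilon)m$ and $\epsilon r\ge1$. Thus $\omega/p\le(1+O(\epsilon))\frac m{r+1}$.

*5) The case $r>K/2$.* For each value of $A$ with $|A|\ge g$, order $A$ cyclically. For each of its $|A|$ intervals $I$ of length $m$, take the $r$-set $[K]\setminus I$ with weight $P(A)/m$. Give $\mathcal B$ the total weight of the tuples with $[K]\setminus E(y)=\mathcal B$. For $k\in I$ put
$$\phi_k\big((A,I),\mathcal B\big)=\frac1m\sum_{y:\,[K]\setminus E(y)=\mathcal B}\psi_k(A,y).$$
Each $k\in A$ lies in exactly $m$ intervals, so (11) again gives the conditions on $\phi_k$.

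By (9), $p\ge(1-2\epsilon)\mathbf E|A|/m$. Regular tuples satisfy $K-|E(y)|\ge(1-3\epsilon)r$. Hence (10) and (12) give $\omega\le(1+O(\epsilon))\mathbf E|A|/r$. Again $\omega/p\le(1+O(\epsilon))\frac m{r+1}$.

In both cases the number of $r$-sets is at most $KTh\,\Sigma^{T+h}$. Since $h\le T\le8r/(\gamma K)$ and $\epsilon\ge1/K$, Lemma 4 completes the proof. ∎

### D. Proof of Theorem 2

Let $\Phi(t,a)$ be the least value of $\ln(2v)$ over all $\big(t,\frac12-\frac1{4a}\big)$-RS graphs of order $v$.

*1) From graphs to PDAs.* Let $\epsilon\le1/100$, let $h$ be as in Lemma 6, and put
$$a=\Big\lceil\log_2\frac{36hK}{\epsilon r}\Big\rceil=O(\lambda),\qquad t=4ar^2.$$
We claim that there is an $r$-PDA with excess $O(\epsilon)$ and
$$\ln F=O\big(\epsilon^{-1}h\,a\,\Phi(t,a)\big).\tag{13}$$

If $\epsilon r<2h$, the MAN-PDA suffices, because $\ln\binom Kr\le r\ln(eK/r)\le ra$.

Otherwise apply Lemma 5. Here $\theta\le\frac12(1+\frac1a)$, so $n\le6eK2^{-a}+1\le\epsilon r/h$. Also $aK^2\theta^{a-1}2^{-a}\le2ea(K2^{-a})^2\le t$. The resulting seed has $r/(\gamma K)=O(h/\epsilon)$. Counting edges shows $v\ge t/4\ge r^2$, so $\ln K\le a+\ln r=O(a\Phi(t,a))$. Lemma 6 now gives (13).

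*2) An initial graph.* The following is a modular form of the construction in [13], [14]. Let $t\ge4a$, $\Delta=\lceil16a\ln t\rceil$ and $d=4a\Delta$. Two random vectors of $\{\pm1\}^d$ have inner product exceeding $\Delta$ in absolute value with probability at most $2e^{-\Delta^2/(2d)}\le2t^{-2}$. Hence there are $u_1,\dots,u_t\in\{\pm1\}^d$ whose pairwise inner products lie in $[-\Delta,\Delta]$.

Take both sides to be $\mathbb Z_{2d}^d$. Let $M_j$ join $x$ to $x+u_j$ whenever $\langle x,u_j\rangle\bmod2d$ lies in $[\Delta:d-1-\Delta]$. It covers a fraction $\frac12-\frac1{4a}$ of each side.

Suppose $(x,y)\in M_{j'}$ with $j'\ne j$, and $M_j$ covers $y$. Then $\langle y,u_j\rangle\bmod2d\in[d+\Delta:2d-1-\Delta]$, so $\langle x,u_j\rangle\bmod 2d\in[d:2d-1]$. Thus $M_j$ does not cover $x$. The matchings are therefore disjoint and induced, and
$$\Phi(t,a)=O\big(a^2\ln t\cdot\ln(a\ln t)\big).\tag{14}$$

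*3) A smaller graph.* Let $t\ge4a$ be even. Apply (13) and (14) with $t$ columns, $t/2$ stars per row, and an accuracy of order $1/a$, chosen so that the excess is at most $1/(2a)$. In this application the parameters $h$ and $a$ of (13) are both $O(\ln(3a))$.

Stack the $t$ cyclic shifts of the resulting PDA. Exactly half of each column is now ordinary, and there are at most $1+\frac1{2a}$ times as many symbols as rows. After padding with isolated vertices, the associated graph is a $\big(t,\frac12-\frac1{4a}\big)$-RS graph. Hence
$$\Phi(t,a)=O\big(a\ln^4(3a)\cdot\ln t\cdot\ln(3\ln t)\big).\tag{15}$$

Substitute (15) into (13), and use $a=O(\lambda)$ and $\ln t=O(\nu)$. Dividing $\epsilon$ by an absolute constant and applying Lemma 1 proves Theorem 2. ∎

## VII. A Converse for One-Shot Schemes (Proof of Theorem 3)

We show that a short random list of the nodes served by one transmission is almost uniformly distributed. Such a list also lies among the holders of a single file, and this forces many files.

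If $\rho<48$, the right side of (5) is negative. So assume $\rho\ge48$, and put $\mu=r/K$ and $\eta=\epsilon+6/\rho\le1/4$. Entropies are in nats.

### A. A Random Demand

For each active set, assign each needed bit to one transmitted bit from which it is recovered. Choose uniformly a pair consisting of an active set $\mathbf Q$ and a needed bit. Let $k'$ be the node that needs the bit, $x$ its file, and $\sigma$ the assigned transmission. Let $\mathcal B$ be the set of nodes with a bit assigned to $\sigma$. Put $g=|\mathcal B|$ and $l=|\mathcal H_x\cap\mathbf Q|$.

Each node of $\mathcal B$ has computed all terms of $\sigma$ except its own. Hence $k'$ is uniform on $\mathcal B$ given $(\mathbf Q,\sigma)$, and $\mathcal B\setminus\{k'\}\subseteq\mathcal H_x\cap\mathbf Q$. The sender is a further active holder of $x$, so $g\le l$.

Let $\bar r\le r$ be the storage load. There are $\binom KQNDV(1-\bar r/K)$ pairs in total, so the communication load is at least $(1-\mu)\mathbf E[1/g]$. By (2), $\mathbf E[1/g]\le(1+\epsilon)u(r+1)$.

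The variable $\xi=\xi_{r+1}$ is at least $1$, so $\frac1\xi\le\frac1{\xi+1}+\frac3{(\xi+1)(\xi+2)}$. Vandermonde's identity gives
$$\mathbf E\frac1{\xi+1}\le\frac K{(r+1)Q}\le\frac1\rho,\qquad\mathbf E\frac1{(\xi+1)(\xi+2)}\le\frac{K(K+1)}{(r+1)(r+2)Q(Q+1)}\le\frac1{\rho^2}.$$
Thus $\mathbf E[\rho/g]\le1+\eta$. File $n$ is chosen with probability proportional to $K-|\mathcal H_n|$, so $\mathbf E|\mathcal H_x|\le\bar r$. It follows that $\mathbf E[l]\le r\frac{Q-1}{K-1}\le\rho$.

The nonnegative variable $\rho/g+g/\rho-2$ therefore has mean at most $\eta$. Hence $\Pr\{g<\rho/2\}\le2\eta$.

From now on we condition on $g\ge\rho/2$. This event is determined by $(\mathbf Q,\sigma)$ and has probability at least $1-2\eta\ge e^{-4\eta}$. The conditioning does not increase $\mathbf E[\rho/g]$. By Jensen's inequality,
$$\mathbf E\ln(\rho/g)\le\eta,\qquad\mathbf E\ln(l/\rho)\le4\eta.\tag{16}$$
Each value of $(\mathbf Q,x,k')$ has probability at most $e^{4\eta}\big/\big(\binom KQNQ(1-\mu)\big)$. The pair $(\mathbf Q,x)$ takes at most $\binom KQN$ values. Therefore
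$$H(k'|\mathbf Q,x)\ge\ln\big(Q(1-\mu)\big)-4\eta.\tag{17}$$

### B. The Entropy of a List of Receivers

Let $1\le t\le\rho/4$ be an integer, and let $(k_1,\dots,k_t)$ be a uniformly random list of distinct elements of $\mathcal B$. Fix $j\le t$ and write $A=(k_1,\dots,k_{j-1})$.

We generate $(A,k_j)$ using an independent bit $\zeta$ with $\Pr\{\zeta=1\}=\mu$.

- If $\zeta=0$, put $k_j=k'$ and draw $A$ uniformly from $\mathcal B\setminus\{k'\}$.
- If $\zeta=1$, draw all of $(A,k_j)$ uniformly from $\mathcal B\setminus\{k'\}$.

Both rules give the correct law conditional on $(\mathbf Q,\sigma)$.

The bit $\zeta$ equals $1$ exactly when $k_j\in\mathcal H_x$, so it is determined by $(k_j,x)$. With $H_b$ the binary entropy function,
$$H(A,k_j|\mathbf Q,x)\ge H_b(\mu)+(1-\mu)H(k'|\mathbf Q,x)+\mathbf E\ln(g-1)_{j-1}+\mu\,\mathbf E\ln(g-j).$$
The entries of $A$ are always active holders of $x$, so $H(A|\mathbf Q,x)\le\mathbf E\ln(l)_{j-1}$.

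Since $j\le g/2$ and $6/\rho\le\eta$, (16) gives $\mathbf E\ln(g-j)\ge\ln\rho-(j+1)\eta$. For $0\le i\le j-2$ we have
$$\frac{l-i}{g-1-i}\le1+\frac{2(l+1-g)}g\le\Big(\frac{l+1}g\Big)^2.$$
By (16), the logarithm of the last expression has mean at most $10\eta+4/\rho\le11\eta$.

Combine these bounds with (17) and the identity $H_b(\mu)+(1-\mu)\ln(Q(1-\mu))+\mu\ln\rho=\ln Q$. This yields
$$H(k_j|A,\mathbf Q)\ge H(k_j|A,\mathbf Q,x)\ge\ln Q-(12j-6)\eta.$$
Summing over $j$, we get
$$H(k_1,\dots,k_t|\mathbf Q)\ge t\ln Q-6t^2\eta.$$

On the other hand, we may generate the whole list from $\mathcal B\setminus\{k'\}\subseteq\mathcal H_x\cap\mathbf Q$. Hence
$$H(k_1,\dots,k_t|\mathbf Q)\le\ln N+t\,\mathbf E\ln l\le\ln N+t\ln\rho+4t\eta.$$
Since $\ln(Q/\rho)=s$, we obtain $\ln N\ge ts-10t^2\eta$. This also holds for $t=0$.

Take $t=\lfloor\min\{\rho/4,\ s/(20\eta)\}\rfloor$, so that $\ln N\ge ts/2$. Because $\eta\le2\max\{\epsilon,6/\rho\}$, we have $t\ge\frac1{240}\min\{\rho,s\rho,s/\epsilon\}-1$. This proves (5). ∎

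## VIII. Polynomial File Complexity (Proof of Theorem 4)

*1 implies 2.* Fix $\mu$ and a small $\epsilon$, and let $h$ be as in Lemma 6. Choose a constant $a$ with $24(1-c/2)^a\le\epsilon\mu/h$. For large $K$, apply Lemma 5 to a $(t,c)$-RS graph of polynomial order with $t=aK^2$. The resulting seed has polynomial size, $\gamma$ bounded below by a constant, and $hn\le\epsilon r$. Lemmas 6 and 1 give an $O(\epsilon)$-optimal PDA with $\ln F=O(\ln K)$.

*2 implies 3.* This is immediate.

*3 implies 1.* For $Q=K$ we have $b\,u(b)\ge1$ and $u(r+1)=1/r$. So (3) gives $S\le(1+\epsilon)F(K-r)/r=O(F)$. The array has at least $(1-\mu)KF$ ordinary entries. Hence at least $(1-\mu)K/2$ columns have at least $(1-\mu)F/2$ ordinary entries each. Given $t$, take $K=\lceil2t/(1-\mu)\rceil$ and keep $t$ of these columns. After padding, they form a $(t,c)$-RS graph of order $\max\{F,S\}=t^{O(1)}$, with $c>0$ constant. ∎

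## IX. Conclusion

Attaining the storage-communication tradeoff of [1] exactly requires $\binom{K-1}{r-1}$ files, outside one boundary case. A constant relative loss in the load reduces the requirement to a quasi-polynomial number for every storage load. For one-shot schemes with $r/K$ bounded away from $1$, the logarithm of the file complexity is $\min\{r,1/\epsilon\}$ up to polylogarithmic factors.

Three questions remain open. The first is whether $K^{O(\ln\ln K)}$ can be made polynomial for fixed $r/K$ and $\epsilon$; for PDAs, this is equivalent to statement 1 of Theorem 4. The second is whether Theorem 3 holds for schemes that are not one-shot. The third is the value of $N^*$ in the boundary case when the designs of Appendix B are unavailable. We also note that the construction of Theorem 2 is probabilistic and its constants are large, so its interest is asymptotic.

## Appendix A: Proof of Lemma 1

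Let $\mathcal B$ be a fixed $b$-subset of $[K]$, and put $Y=|\mathcal B\cap\mathbf Q|$. Then
$$b\,u(b)=\frac KQ\,\mathbf E\Big[\frac{Y}{\max\{1,Y-1\}}\Big].$$
Thus $b\,u(b)\le2K/Q$ for every $b$. For $b=r+1$ we always have $Y\ge1$, so $(r+1)u(r+1)\ge K/Q$.

Obtain $\xi_b$ from $\xi_{b+1}$ by unmarking a uniformly random one of the $b$ marked items. This shows
$$u(b)-u(b+1)=\mathbf E\Big[\frac1{b(\xi_{b+1}-1)};\ \xi_{b+1}\ge2\Big]\le\frac2b\,u(b+1).$$
Iterating gives $b\,u(b)\le\frac{r+2}{b+1}(r+1)u(r+1)$ for $b\le r+1$. Using this bound for $b\ge(r+1)/2$, and the previous two bounds otherwise, we get
$$b\,u(b)\le\Big(3-\frac{2b}{r+1}\Big)(r+1)\,u(r+1).$$
In an $r$-PDA, every $b_s\le r+1$ and $\sum_sb_s=(r+1)S_0$. By (3), the load is at most $(3S/S_0-2)L^*(r)\le(1+3\epsilon)L^*(r)$. ∎

## Appendix B: The Boundary Case of Theorem 1

Here $m=Q-1\ge2$ and $r\ge3$.

*Lower bound.* Fix an $(m-2)$-set $\mathcal B$. Form a multigraph on the $r+2\ge5$ nodes outside $\mathcal B$, with one edge $ij$ for each file whose missing set is $\mathcal B\cup\{i,j\}$. Let $e_{ij}$ be the edge multiplicities and $d_i$ the degrees.

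For $\mathcal T=\{i,j,k\}$ and $\mathcal Q=\mathcal B\cup\mathcal T$, we have $a_{k,\mathcal T}=d_k-e_{ki}-e_{kj}$. So (6) becomes
$$d_k\le d_i+d_j-2e_{ij}.\tag{18}$$

Suppose the multigraph has an edge. By (18), it has at most one isolated vertex. We claim that its non-isolated vertices have average degree at least $2$.

Let $i$ be a vertex of degree one, with neighbor $j$. By (18), $d_j>d_k$ for all $k\notin\{i,j\}$. Hence $j$ is the unique vertex of maximum degree, and every vertex of degree one is adjacent to $j$. If there were two such vertices, (18) would give $d_j\le2$, leaving only three non-isolated vertices. This is impossible. So $i$ is the only vertex of degree one, and $d_j\ge3$. The claim follows.

Let $\mathbf M'$ be the family of $(m-1)$-sets contained in some missing set. Since each nonempty multigraph has at most one isolated vertex, $\mathbf M'$ is paving. Summing degrees over all $\mathcal B$ gives $m(m-1)N\ge2(m-1)|\mathbf M'|$. By Lemma 3,
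$$N\ge\frac2m\binom{K-1}{m-1}=\frac2r\binom{K-1}{r-1}.$$

*Tightness.* We use the existence theorem for designs [19], [20] in the following form. Fix $m$, and let $v$ be sufficiently large, with $m-i$ dividing $2\binom{v-i}{m-1-i}$ for $0\le i\le m-1$. Then there is a family of distinct $m$-subsets of $[v]$ that covers every $(m-1)$-subset exactly twice. The divisibility conditions hold whenever $(m!)^2$ divides $v-m$.

Take $v=K-1$ with $r\ge Q^2$, and use the blocks as missing sets. There are $\frac2m\binom{K-1}{m-1}$ blocks. For $i\le m-1$, each $i$-subset of $[v]$ lies in $\frac2r\binom{v-i}{m-i}$ of them.

To verify (6), write $\mathcal Q=\mathcal B\cup\mathcal T$ as a disjoint union, with $|\mathcal T|=l+1$. The cases $l=1$ and $K\in\mathcal B$ are trivial. Otherwise, with $\deg$ denoting the number of blocks that contain a set,
$$a_{k,\mathcal T}=\sum_{\mathcal A:\ k\in\mathcal A\subseteq\mathcal T}(-1)^{|\mathcal A|-1}\deg(\mathcal B\cup\mathcal A).$$

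If $K\in\mathcal T$, then $a_{K,\mathcal T}=0$ and the other values are equal, so (6) holds.

If $K\notin\mathcal T$, only the terms with $|\mathcal A|=l$ contribute an amount that depends on $k$. Since the blocks are distinct, the values $a_{k,\mathcal T}$ differ by at most one. For $l=2$, the multigraph above is simple and $2$-regular on $[K-1]\setminus\mathcal B$, so (18) holds. For $l\ge3$, the union bound and $r\ge(l+1)^2$ give
$$a_{k,\mathcal T}\ge\frac2r\binom{r+l-3}{l-2}\Big(\frac{r+l-2}{l-1}-l\Big)\ge\frac8r\binom{r+l-3}{l-2}\ge l.$$
If $a$ is the largest of these values, then $lW_{\mathcal T}\ge a+l(a-1)\ge la$. This is (6). ∎

## References

[1] Q. Yan, M. Wigger, S. Yang, and X. Tang, "A fundamental storage-communication tradeoff for distributed computing with straggling nodes," arXiv:1901.07793.

[2] S. Li, M. A. Maddah-Ali, Q. Yu, and A. S. Avestimehr, "A fundamental tradeoff between computation and communication in distributed computing," *IEEE Trans. Inf. Theory*, vol. 64, no. 1, 2018.

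[3] M. A. Maddah-Ali and U. Niesen, "Fundamental limits of caching," *IEEE Trans. Inf. Theory*, vol. 60, no. 5, 2014.

[4] Q. Yan, M. Cheng, X. Tang, and Q. Chen, "On the placement delivery array design for centralized coded caching scheme," *IEEE Trans. Inf. Theory*, vol. 63, no. 9, 2017.

[5] X. Zhang, G. Caire, and M. Ji, "Taming subpacketization without sacrificing communication: A packet type-based framework for D2D coded caching," arXiv:2602.12220.

[6] T. Do Duc, S. Shao, and C. Xing, "Symmetric uncoded caching schemes with low subpacketization levels," arXiv:2002.11383.

[7] S. Agrawal and P. Krishnan, "Low complexity distributed computing via binary matrices with extension to stragglers," arXiv:2001.05438.

[8] M. Cheng, Y. Wu, X. Li, and D. Wu, "Asymptotically optimal coded distributed computing via combinatorial designs," arXiv:2302.05826.

[9] C. Shangguan, Y. Zhang, and G. Ge, "Centralized coded caching schemes: A hypergraph theoretical approach," *IEEE Trans. Inf. Theory*, vol. 64, no. 8, 2018.

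[10] K. Shanmugam, A. M. Tulino, and A. G. Dimakis, "Coded caching with linear subpacketization is possible using Ruzsa-Szemerédi graphs," arXiv:1701.07115.

[11] J. Wang, G. Pang, M. Cheng, J. Wu, and X. Cao, "Coded caching with linear subpacketization via Hamming distance and linear codes," arXiv:2611.37824.

[12] M. Cheng, Y. Huang, Y. Wu, and J. Wang, "Fundamental limits of coded caching with fixed subpacketization," arXiv:2510.22145.

[13] E. Fischer, E. Lehman, I. Newman, S. Raskhodnikova, R. Rubinfeld, and A. Samorodnitsky, "Monotonicity testing over general poset domains," in *Proc. ACM STOC*, 2002.

[14] A. Goel, M. Kapralov, and S. Khanna, "On the communication and streaming complexity of maximum bipartite matching," in *Proc. ACM-SIAM SODA*, 2012.

[15] J. Fox, H. Huang, and B. Sudakov, "On graphs decomposable into induced matchings of linear sizes," arXiv:1512.07852.

[16] M. Kiamari, C. Wang, and A. S. Avestimehr, "On heterogeneous coded distributed computing," in *Proc. IEEE GLOBECOM*, 2017.

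[17] C. Merino, S. D. Noble, M. Ramírez-Ibáñez, and R. Villarroel, "On the structure of the $h$-vector of a paving matroid," arXiv:1008.2031.

[18] H. Corrigan-Gibbs and D. Kogan, "Private information retrieval with sublinear online time," in *Proc. EUROCRYPT*, 2020.

[19] P. Keevash, "The existence of designs," arXiv:1401.3665.

[20] S. Glock, D. Kühn, A. Lo, and D. Osthus, "The existence of designs via iterative absorption: Hypergraph $F$-designs for arbitrary $F$," *Mem. Amer. Math. Soc.*, vol. 284, 2023.
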